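\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
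\newcommand{\df}{\operatorname{def}}

\title[Quantum Riemann-Hilbert problems in the coupled case]{Quantum Riemann-Hilbert problems for refined Donaldson-Thomas theory in the coupled case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the quantum Riemann-Hilbert problem of Cecotti-Neitzke-Vafa for refined BPS structures of at most exponential growth, with no restriction on the pairing between active classes. At large radius we find a unique solution for every quantum parameter on the unit circle. For almost every parameter we find a unique solution in adjoint form, in a ring of unbounded operators, at all but countably many of the radii allowed by the growth of the spectrum. For subexponential spectra we also solve globally the jump and small $t$ conditions of the conformal problem of Barbieri-Bridgeland-Stoppa.
\end{abstract}

\maketitle
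\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The quantum Riemann-Hilbert problem}
The refined Donaldson-Thomas invariants of a 3CY category with a stability condition form a \emph{refined BPS structure}. This consists of a lattice $\Gamma$ with a skew form, a central charge $Z$, and Laurent polynomials $\Omega(\gamma)=\sum_n\Omega_n(\gamma)v^n$. Following Kontsevich-Soibelman \cite{ks}, one attaches to each ray $\ell\subset\C^*$ a formal automorphism $S(\ell)$ of the quantum torus
\[
x_\alpha x_\beta=v^{\bra\alpha,\beta\ket}x_{\alpha+\beta},
\]
namely conjugation by a product of quantum dilogarithms.

The quantum Riemann-Hilbert problem asks for a piecewise holomorphic family of automorphisms $\Phi(\z)$, $\z\in\C^*$, which jumps by $S(\ell)$ across $\ell$. At $0$ and $\infty$ it should agree, up to constant automorphisms, with the semiflat map $x_\gamma\mapsto\chi_\gamma(\z)x_\gamma$, where
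\begin{equation}\label{chi}
\chi_\gamma(\z)=\exp\big(-R\,Z(\gamma)\z^{-1}-R\,\overline{Z(\gamma)}\,\z\big).
\end{equation}
The parameter $R>0$ is called the radius. For $v=-1$ this is the problem by which Gaiotto, Moore and Neitzke \cite{gmn} describe hyperk\"ahler metrics. Its quantisation, with $|v|=1$, was proposed by Cecotti, Neitzke and Vafa \cite{cnv}; see also Filippini-Stoppa \cite{fs}. We take it in the form stated in \cite{ab} section 3.1, Setup 2. There is also a \emph{conformal} version, with $\chi_\gamma(t)=e^{-Z(\gamma)/t}$. It was posed by Barbieri, Bridgeland and Stoppa (\cite{bbs} Problem 1.4) as a quantisation of Bridgeland's problem \cite{br}.

\subsection{Earlier work}
A BPS structure is \emph{uncoupled} if the classes with $\Omega(\gamma)\ne0$ pair to zero with each other, so that all the jumps commute. The conformal problem was solved by special functions for finite uncoupled structures (integral and palindromic) in \cite{bbs}, and for the resolved conifold in \cite{chuang}. For coupled structures, \cite{bbs} leaves open both the rigorous formulation and the solution.

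The closest result to ours is due to Alexandrov and Bendriss \cite{ab}. They show that the integral equation suggested in \cite{cnv} does not solve the problem. Starting from a linear equation of \cite{amp}, they then construct a solution as a formal series in the refined indices. They explicitly set aside convergence and uniqueness.

For the classical problem, a contraction argument at large radius is sketched in \cite{gmn} appendix C. Barbieri and Stoppa \cite{bs} prove convergence of the classical expansion at large radius, for doubles of positive spectra of at most exponential growth. We claim nothing new for $v=\pm1$. For other values of $v$ we know of no earlier analytic existence theorem in the coupled case.

\subsection{Large radius}
Put $|\Omega|(\gamma)=\sum_n|\Omega_n(\gamma)|$. Let $\lambda_0\in[0,\infty]$ be the infimum of those $\lambda>0$ for which
\begin{equation}\label{growth}
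\sum_{\gamma}|\Omega|(\gamma)\,e^{-\lambda|Z(\gamma)|}<\infty .
\end{equation}
We formulate the problem in a scale $A_\sigma$, $\sigma\ge0$, of Banach algebra completions of the quantum torus. The structure may be coupled, its rays may be dense, and $Z$ may lie on a wall.

\begin{theorem}\label{largeThm}
Suppose $\lambda_0<\infty$ and fix $\sigma\ge0$. There is $R_0$ such that, for all $R\ge R_0$ and all $v$ with $|v|=1$, the quantum Riemann-Hilbert problem has a unique solution of order $\sigma$ (Definition \ref{problem}). The solution is invertible, has a limit at $\z=\infty$, and depends continuously on $v$. Its expansion in powers of the refined indices converges.
\end{theorem}

The bound $R_0$ does not depend on $v$. So the theorem covers roots of unity, where the quantum dilogarithm is undefined, and it justifies the classical limit $v\to-1$. For $|v|\neq1$ even the composite of two jumps can diverge (Remark \ref{circleRmk}).

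\subsection{Arbitrary radius}
Our second result involves no small parameter. Call $v$ \emph{generic} if $|v|=1$, $v$ is not a root of unity, and
\begin{equation}\label{generic}
\limsup_{k\to\infty}|v^k-v^{-k}|^{-1/k}\le1 .
\end{equation}
This holds for $v=e^{\pi i\tau}$ whenever $\tau$ is irrational and not a Liouville number, hence for almost every $v$. Let $M$ be the von Neumann algebra of the quantum torus, and let $\widetilde M$ be its ring of affiliated operators. This ring of fractions plays the role which meromorphic functions play in \cite{bbs}.

\begin{theorem}\label{allThm}
Suppose $\lambda_0<\infty$ and $v$ is generic. There is a bounded countable set $E\subset\R$ such that for every $R>\lambda_0/2$ outside $E$ the problem has a unique solution in adjoint form (Definition \ref{adjoint}). Its values are invertible in $\widetilde M$, and conjugation by them gives automorphisms of $\widetilde M$ with the required jumps. For large $R$ this is the solution of Theorem \ref{largeThm}.
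\end{theorem}

The maximum of $|\chi_\gamma|$ on the ray through $Z(\gamma)$ is $e^{-2R|Z(\gamma)|}$. Thus $\lambda_0/2$ is the radius below which the jump data cease to be summable. For a finite BPS structure, however strongly coupled, Theorem \ref{allThm} applies to all $R>0$ with countably many possible exceptions.

\subsection{The conformal problem}
Let $\HH_r$ be the open half-plane centred on a ray $r$. Write $G_{r,r'}(t)$ for the clockwise product of the quantum dilogarithms attached to the rays between $r$ and $r'$, evaluated at $e^{-Z(\gamma)/t}x_\gamma$.

\begin{theorem}\label{confThm}
Suppose $\lambda_0=0$ and $v$ is generic. There are holomorphic maps $\psi_r\colon\HH_r\to A_0^\times$, one for each ray, such that $\psi_{r'}=\psi_rG_{r,r'}$ on $\HH_r\cap\HH_{r'}$, and $\psi_r(t)\to1$ as $t\to0$ in closed subsectors. They are unique up to left multiplication by one entire function $\C\to A_0^\times$ equal to $1$ at $0$.
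\end{theorem}

The automorphisms $\Ad\psi_r(t)$ of $A_0$ therefore solve conditions (i) and (ii) of \cite{bbs} Problem 1.4, for all $t$ and with no poles. We do not prove its condition (iii), moderate growth as $t\to\infty$.

\subsection{Application to field theory}
In \cite{cnv} the elements $\Phi(\z)x_\gamma$ are quantum Darboux coordinates of an $\mathcal N=2$ theory. As such they should satisfy a reality condition and be smooth across walls of marginal stability. We establish the first property at large radius in Corollary \ref{realCor}. The second is proved for doubles of positive spectra in Corollary \ref{wallCor}.

\subsection{Plan of the paper}
Section \ref{setupSec} formulates the problem, and section \ref{dbarSec} turns the jumps into a $\dbar$-equation. Theorem \ref{largeThm} is proved in section \ref{funSec}, by solving a functional equation for elements which are not assumed to satisfy any commutation relation. Theorem \ref{allThm} is proved in section \ref{allSec}, by reducing to a matrix over $M$ and studying its Fuglede-Kadison determinant. Section \ref{confSec} contains the proof of Theorem \ref{confThm}, and section \ref{fieldSec} the applications.

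\section{Quantum tori and Stokes automorphisms}\label{setupSec}

In this section we construct the jumps across a sector and state the problem. Except in Remark \ref{circleRmk}, we always assume $|v|=1$.

\subsection{Refined BPS structures}
Let $\Gamma$ be a finite rank lattice with an integral skew form $\bra-,-\ket$. Fix a basis $\{e_i\}$, put $I=\{\pm e_i\}$, and let $|\gamma|$ be the corresponding $\ell^1$ norm.

\begin{definition}[\cite{bbs} Definition 1.1]
A \emph{refined BPS structure} on $\Gamma$ is a homomorphism $Z\colon\Gamma\to\C$ together with Laurent polynomials $\Omega(\gamma)$ over $\Q$, such that $\Omega(-\gamma)=\Omega(\gamma)$ and $\Omega(0)=0$, and such that the \emph{support property} holds: $|\gamma|\le C|Z(\gamma)|$ whenever $\Omega(\gamma)\ne0$.
\end{definition}

Classes with $\Omega(\gamma)\neq0$, and their rays $\R_{>0}Z(\gamma)$, are called \emph{active}. We fix $\mu>0$ with $|Z(\gamma)|\ge\mu$ for all active $\gamma$.

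Let $\T$ be the quantum torus, with basis $x_\gamma$. For $\sigma\geq0$ its completion in the norm
\[
\Big\|\sum f_\gamma x_\gamma\Big\|_\sigma=\sum|f_\gamma|e^{\sigma|\gamma|}
\]
is a Banach algebra $A_\sigma$. The product of quantum dilogarithms attached to a ray $\ell$ in \cite{bbs} section 1.2 has formal logarithm
\begin{equation}\label{H}
H_\ell=\sum_{Z(\gamma)\in\ell}\sum_{k\ge1}\frac{\Omega^{(k)}(\gamma)}{k(v^{-k}-v^k)}x_{k\gamma},\qquad
\Omega^{(k)}(\gamma)=\sum_n(-1)^{n+k}\Omega_n(\gamma)(-v)^{nk}.
\end{equation}
So $S(\ell)=\exp\delta_\ell$, where $\delta_\ell=[H_\ell,-]$ is the derivation
\begin{equation}\label{delta}
\delta_\ell x_\beta=-\sum_{Z(\gamma)\in\ell}\sum_{k\ge1}\frac{\Omega^{(k)}(\gamma)}{k}\,[\bra\gamma,\beta\ket]_{v^k}\,x_{\beta+k\gamma},
\qquad [m]_y=\frac{y^m-y^{-m}}{y-y^{-1}}.
\end{equation}
Since $[m]_y$ is a Laurent polynomial, \eqref{delta} defines a derivation at roots of unity too. We have $|[m]_{v^k}|\le|m|$ and $|\Omega^{(k)}(\gamma)|\le|\Omega|(\gamma)$. We write $H_\ell(\z)$, $\delta_\ell(\z)$ for the series obtained by multiplying the term indexed by $(\gamma,k)$ by $\chi_{k\gamma}(\z)$.

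\subsection{Ordered products}
All homomorphisms are unital. A homomorphism $\Theta\colon\T\to A_N$ is \emph{$\eta$-close to the identity in $A_N$} if $\|\Theta x_a-x_a\|_N\le\eta$ for all $a\in I$. If $\eta\le1$ and $\sigma\le N$, then $\|\Theta x_a\|_\sigma\le e^{\sigma+1}$. Since $x_\beta$ is a product of $|\beta|$ generators up to a phase, $\Theta$ then extends to a map $A_{\sigma+1}\to A_\sigma$ of norm at most $1$. Composites are always understood with this loss of index.

For a derivation $B\colon\T\to A_N$ put $[B]_N=\max_{a\in I}\|Bx_a\|_N$. The Leibniz rule gives $\|Bx_\beta\|_\sigma\le|\beta|e^{\sigma|\beta|}[B]_N$, and hence
\begin{equation}\label{loss}
\|Bf\|_\sigma\le\frac{[B]_N}{ed}\,\|f\|_{\sigma+d}\qquad(\sigma\le N,\ d>0).
\end{equation}
Let $(B_i)_{i\in J}$ be such derivations, indexed by a countable totally ordered set. We define
\[
\prod^{\to}_{i\in J}\exp B_i=\sum_{j\ge0}\Pi_j,\qquad
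\Pi_j=\sum_{i_1\le\dots\le i_j}\frac{B_{i_1}\cdots B_{i_j}}{\prod_i m_i!},
\]
where $m_i$ is the number of occurrences of $i$ in $(i_1,\dots,i_j)$. The next estimate is a form of Ovsyannikov's argument \cite{ov}.

\begin{lem}\label{prodLem}
Suppose $\eta=\sum_i[B_i]_N\le1/2$ and $\sigma\le N-1$. Then $\Pi_j\colon A_{\sigma+1}\to A_\sigma$ has norm at most $\eta^j$. The ordered product is a homomorphism, within $2\eta$ of the inclusion. Its inverse is the product of the $\exp(-B_i)$ in the opposite order, and concatenation of index sets corresponds to composition.
\end{lem}

\begin{proof}
Apply \eqref{loss} $j$ times with $d=1/j$. By the multinomial theorem,
\[
\|\Pi_j\|\le(j/e)^j\,\eta^j/j!\le\eta^j.
\]
For the algebraic claims, multiply each $B_i$ by a formal variable. When $J$ is finite they are standard identities of formal power series. Each coefficient for infinite $J$ is a norm limit of the coefficients for finite subsets, so the identities persist. The geometric bound lets us set the variable equal to $1$.
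\end{proof}

Put $\varpi(\z)=(|\z|+|\z|^{-1})^{-3}$.

\begin{lem}\label{smallLem}
Suppose $\lambda_0<\infty$. Fix $N\geq0$, $\eta>0$ and $\varphi\in(0,\pi/2)$. For all large $R$, independently of $v$ and $\z$,
\[
\sum_{|\arg(\ell/\z)|\le\varphi}[\delta_\ell(\z)]_N\le\eta\,\varpi(\z).
\]
\end{lem}

\begin{proof}
Let $T=|\z|+|\z|^{-1}\ge2$, $\kappa=\cos\varphi$ and $R\ge1$. For the active classes involved,
\[
|\chi_{k\gamma}(\z)|\le e^{-\kappa Rk|Z(\gamma)|T}\le e^{-\kappa Rk|Z(\gamma)|}e^{-\kappa\mu T/2}.
\]
So our sum is bounded term by term by
\[
C\varpi(\z)\sum_{\gamma,k}|\Omega|(\gamma)\,|\gamma|\,e^{Nk|\gamma|-\kappa Rk|Z(\gamma)|}.
\]
By the support property and \eqref{growth}, this series converges for large $R$ and tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{The problem}
Let $\eps=\pi/8$. For any ray $r$, active or not, put $\Sigma_r=\{\z\in\C^*:|\arg(\z/r)|<\eps\}$. Suppose $r'$ is obtained from $r$ by a clockwise rotation through less than $\pi$. Let $(r,r']$ be the half-open sector swept out, and set
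\[
S_{r,r'}(\z)=\prod^{\to}_{\ell\subset(r,r']}\exp\delta_\ell(\z),\qquad S_{r',r}=S_{r,r'}^{-1}.
\]
Products over rays always run over active rays, in clockwise order. Given $N$, Lemmas \ref{prodLem} and \ref{smallLem} show that for large $R$ the map $S_{r,r'}$ is holomorphic on $\Sigma_r\cap\Sigma_{r'}$ and close to the identity in $A_N$. As in \cite{br}, we deal with dense rays by recording the analytic continuation of the solution from each ray.

\begin{definition}\label{problem}
A \emph{solution of order $\sigma$} is a family of homomorphisms $\Psi_r(\z)\colon A_{\sigma+1}\to A_\sigma$, for all rays $r$ and all $\z\in\Sigma_r$, such that each $\Psi_r(\z)x_\beta$ is holomorphic in $\z$ and
\begin{enumerate}
\item[(RH1)] $\Psi_{r'}(\z)x_\beta=\Psi_r(\z)S_{r,r'}(\z)x_\beta$ for $\z\in\Sigma_r\cap\Sigma_{r'}$;
\item[(RH2)] $\Psi_r(\z)x_\beta\to x_\beta$ as $\z\to0$;
\item[(RH3)] $\Psi_r(\z)$ has norm at most $1$, that is, $\|\Psi_r(\z)x_a\|_\sigma\le e\|x_a\|_\sigma$ for $a\in I$.
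\end{enumerate}
\end{definition}

The map of the introduction is $\Phi(\z)x_\gamma=\chi_\gamma(\z)\Psi_r(\z)x_\gamma$, with $r$ the ray through $\z$. By (RH1), it changes to $\Phi\circ S(\ell)$ when $\z$ crosses an isolated active ray $\ell$ clockwise.

\begin{remark}\label{circleRmk}
Suppose $\bra e_1,e_2\ket=1$, and the only active classes are $\pm e_1,\pm e_2$, with $\Omega=1$ and distinct rays $\pm\ell_1,\pm\ell_2$. Then \eqref{delta} gives
\[
S(\ell_1)S(\ell_2)x_{e_1}=\sum_{k\ge j\ge0}(-1)^k\begin{bmatrix}k\\ j\end{bmatrix}_v x_{(j+1)e_1+ke_2},
\]
with symmetric Gaussian binomials. If $|v|\neq1$, the coefficients with $k=2j$ grow like $\max(|v|,|v|^{-1})^{j^2}$. No factor $\chi_\gamma$ can then make this series converge.
\end{remark}

\section{Reduction to a $\dbar$-equation}\label{dbarSec}

In this section we spread each jump over a sector. Trading jumps for a $\dbar$-equation is a familiar device in the linear theory, see e.g. \cite{mm}.

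\subsection{The Cauchy operator}
We write $\dbar=\bar\z\,\partial/\partial\bar\z$, in the sense of distributions. Continuous Banach space valued functions with continuous $\dbar$ obey the Leibniz rule, as one sees by mollifying. For a Banach space $B$, let $C_\varpi(B)$ be the space of continuous $f\colon\C^*\to B$ with finite norm $\sup\|f\|/\varpi$. With $dA$ the area element, put
\[
\cP f(\z)=\int_\C k(\z,w)f(w)\,dA(w),\qquad k(\z,w)=\frac{\z}{\pi|w|^2(\z-w)}.
\]

\begin{lem}\label{cauchyLem}
The operator $\cP\colon C_\varpi(B)\to C(\PP^1,B)$ has norm at most an absolute constant $C_0$, and it maps the unit ball to an equicontinuous family. We have $\cP f(0)=0$ and $\dbar\cP f=f$. If $u$ is bounded and continuous on $\C^*$ and $\dbar u\in C_\varpi(B)$, then $u$ extends continuously to $\PP^1$ and $u=u(0)+\cP\dbar u$.
\end{lem}

\begin{proof}
We have $\pi k(\z,w)=|w|^{-2}+\bar w^{-1}(\z-w)^{-1}$. The function $\varpi/|w|^2$ is integrable, and $\varpi/|w|$ is bounded and $O(|w|^{-4})$. Hence $\z\mapsto k(\z,\cdot)\varpi$ is a continuous map $\PP^1\to L^1(\C)$, which proves the first sentence. The second follows from $k(0,w)=0$ and the fact that $1/(\pi\z)$ is a fundamental solution of $\partial/\partial\bar\z$. Finally, $u-\cP\dbar u$ is bounded and holomorphic on $\C^*$, so it is constant.
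\end{proof}

\subsection{Smoothing the jumps}
Fix a smooth $\theta\colon\R\to[0,1]$, equal to $1$ on $(-\infty,\eps]$ and to $0$ on $[2\eps,\infty)$. For $\z\in\Sigma_r$ set
\begin{equation}\label{g}
g_r(\z)=\prod^{\to}_{0\le\arg(\ell/r)\le3\eps}\exp\big(\theta(\arg(\ell/\z))\,\delta_\ell(\z)\big).
\end{equation}
Only rays with $|\arg(\ell/\z)|\le2\eps$ contribute.

\begin{lem}\label{smoothLem}
Suppose $\lambda_0<\infty$, and fix $N\geq0$ and $\eta>0$. For all large $R$, independently of $v$:
\begin{enumerate}
\item[(a)] the maps $g_r^{\pm1}(\z)$ are $\eta\varpi(\z)$-close to the identity in $A_N$, and $g_{r'}=g_rS_{r,r'}$ on $\Sigma_r\cap\Sigma_{r'}$;
\item[(b)] $D=-(\dbar g_r)g_r^{-1}$ is independent of $r$. It is a family of derivations, and each $Dx_a$, $a\in I$, has norm at most $\eta$ in $C_\varpi(A_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemmas \ref{prodLem} and \ref{smallLem} with index $N+4$, $\varphi=2\eps$, and a small constant $\eta'$. This gives the bound in (a). Suppose $r'$ is clockwise from $r$ and $\z\in\Sigma_r\cap\Sigma_{r'}$. The cutoff equals $1$ on the rays of $(r,r']$, and it vanishes on those with $\arg(\ell/r')>3\eps$. So $g_{r'}=g_rS_{r,r'}$ by concatenation.

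The $\delta_\ell(\z)$ are holomorphic, so $\dbar$ acts only on the cutoffs, whose derivatives are bounded. The proof of Lemma \ref{prodLem} therefore gives $\|\dbar\Pi_j\|\le Cj(\eta'\varpi)^j$, and likewise for the inverse product. All these series converge locally uniformly, so $g_r^{\pm1}$ and $\dbar g_r^{\pm1}$ are continuous. The bound on $D$ follows once $\eta'$ is small. Differentiating $g_r(ff')=g_r(f)g_r(f')$ shows that $D$ is a derivation. It is independent of $r$ because $\dbar S_{r,r'}=0$.
\end{proof}

\section{Functional equation and convergence}\label{funSec}

We now prove Theorem \ref{largeThm}. If we write $\Psi_r=Ug_r$, the problem becomes $\dbar U=UD$ for a single function $U$ on $\PP^1$. We solve for the elements $Y_a=Ux_a$, treating $Y_{e_i}$ and $Y_{-e_i}$ as independent unknowns, as is done for commuting variables in \cite{bs} section 4.2. At first we ignore all the relations of the quantum torus, and we recover them afterwards.

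\subsection{Estimates on substitutions}
Order $I$ by $e_1<-e_1<e_2<-e_2<\cdots$. Each $\gamma$ can be written uniquely as $a_1+\dots+a_m$, with $m=|\gamma|$ and $a_1\le\dots\le a_m$ in $I$. Then $x_\gamma=\nu_\gamma x_{a_1}\cdots x_{a_m}$, where $|\nu_\gamma|=1$. For any tuple $Y=(Y_a)_{a\in I}$ in a unital Banach algebra, define
\[
x_\gamma(Y)=\nu_\gamma Y_{a_1}\cdots Y_{a_m},
\]
and extend linearly to $f(Y)$. Put $\|Y\|=\max\|Y_a\|$. By a \emph{relation} we mean one of the polynomials
\[
p(Y)=Y_aY_b-v^{2\bra a,b\ket}Y_bY_a\qquad\text{or}\qquad p(Y)=Y_aY_{-a}-1 .
\]
The \emph{defect} $\df(Y)$ is the maximum of $\|p(Y)\|$ over all relations.

\begin{lem}\label{substLem}
Let $\tau\ge0$ and $\|Y\|,\|Y'\|\le e^\tau$. Then
\begin{enumerate}
\item[(a)] $\|f(Y)\|\le\|f\|_\tau$;
\item[(b)] $\|f(Y)-f(Y')\|\le\|f\|_{\tau+1}\|Y-Y'\|$;
\item[(c)] $\|(ff')(Y)-f(Y)f'(Y)\|\le\|f\|_{\tau+1}\|f'\|_{\tau+1}\df(Y)$.
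\end{enumerate}
In particular, if $\df(Y)=0$ then $f\mapsto f(Y)$ is a homomorphism on $A_\tau$.
\end{lem}

\begin{proof}
Part (a) is clear. For (b), change the $m$ letters of a monomial one at a time and use $m\le e^m$.

For (c) we may take $f=x_\alpha$ and $f'=x_\beta$, of lengths $m$ and $m'$. Their concatenated word becomes the ordered word for $\alpha+\beta$ after at most $mm'$ transpositions of adjacent letters and $m$ cancellations. Each step introduces the same phase as in $\T$, and an error of norm at most $e^{\tau(m+m')}\df(Y)$. The number of steps is at most $m(m'+1)\le e^{m+m'}$.
\end{proof}

\begin{proposition}\label{fixedProp}
Let $D(\z)$, $\z\in\C^*$, be derivations such that each $Dx_a$ has norm at most $\eta$ in $C_\varpi(A_{\sigma+3})$, where $8e^{\sigma+3}C_0\eta\le1$. Then the equation
\begin{equation}\label{funEq}
Y_a=x_a+\cP\big((Dx_a)(Y)\big),\qquad a\in I,
\end{equation}
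has a unique solution in the ball $\|Y\|\le e^{\sigma+2}$ of $C(\PP^1,A_\sigma)^I$. It satisfies $\|Y_a-x_a\|\le C_0\eta$ and $\df(Y(\z))=0$ for all $\z$.
\end{proposition}

\begin{proof}
By Lemma \ref{substLem} (a) and (b), with $\tau=\sigma+2$, the right hand side of \eqref{funEq} lies within $C_0\eta$ of $x_a$ and has Lipschitz constant at most $C_0\eta$. So it is a contraction of the ball.

Let $\Delta=\sup_\z\df(Y(\z))$ for its fixed point. We have
\[
\dbar(Y_aY_b)=(Dx_a)(Y)\,Y_b+Y_a\,(Dx_b)(Y).
\]
By Lemma \ref{substLem} (c), this differs from $\big(D(x_ax_b)\big)(Y)$ by at most $2e^{\sigma+3}\eta\varpi\Delta$. For every relation $p$ we have $p(x)=0$, and also $D1=0$. It follows that
\[
\|\dbar\,p(Y)\|_\sigma\le4e^{\sigma+3}\eta\varpi\Delta .
\]
Moreover $p(Y(0))=p(x)=0$. Lemma \ref{cauchyLem} now gives $\Delta\le\Delta/2$, so $\Delta=0$.
\end{proof}

The same argument gives an inverse function theorem.

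\begin{lem}\label{invLem}
Fix $\sigma$. If $\eta$ is small enough, independently of $v$, then a homomorphism $\Theta$ which is $\eta$-close to the identity in $A_{\sigma+6}$ has a two-sided inverse, which is $\eta$-close to the identity in $A_{\sigma+4}$.
\end{lem}

\begin{proof}
Suppose that each $f_a=\Theta x_a-x_a$ has norm at most $\eta$ in $A_{\tau+2}$. By Lemma \ref{substLem}, the equation $Y_a=x_a-f_a(Y)$ has a solution in the ball $\|Y\|\le e^{\tau+1}$ of $A_\tau^I$, and $\|Y_a-x_a\|_\tau\le\eta$.

Let $p$ be a relation. Since $\Theta$ is a homomorphism, $\big(p(x+f)\big)(Y)=0$. We also have $p\big(Y+f(Y)\big)=p(x)=0$. Expand both identities and subtract. The terms free of $f$ leave $p(Y)$. There are at most six other pairs of terms, and Lemma \ref{substLem} (c) applies to each. Thus
\[
\df(Y)\le6e^{\tau+2}\eta\,\df(Y).
\]
For small $\eta$ the defect vanishes, and substitution of $Y$ is a homomorphism $\Theta'$ with $\Theta'\Theta=\id$.

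Do this with $\tau=\sigma+4$. Then repeat it for $\Theta'$ with $\tau=\sigma+2$, obtaining $\Theta''$ with $\Theta''\Theta'=\id$. We find $\Theta''=\Theta''\Theta'\Theta=\Theta$, so $\Theta\Theta'=\id$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{largeThm}]
Apply Lemma \ref{smoothLem} with $N=\sigma+6$ and $\eta$ so small that Proposition \ref{fixedProp} holds and $(C_0+1)\eta\le1$.

\emph{Existence.} Let $Y$ solve \eqref{funEq}. Then $U(\z)f=f(Y(\z))$ defines homomorphisms $A_{\sigma+2}\to A_\sigma$ of norm at most $1$. The equation $\dbar U=UD$ holds on generators. By the Leibniz rule it holds on $\T$, and by \eqref{loss} on $A_{\sigma+3}$. Put $\Psi_r=Ug_r$. Then
\[
\dbar(\Psi_rx_\beta)=U(Dg_r+\dbar g_r)x_\beta=0,
\]
so $\Psi_rx_\beta$ is holomorphic. We also have
\begin{equation}\label{close}
\|\Psi_rx_a-x_a\|_\sigma\le(C_0+1)\eta,
\end{equation}
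which gives (RH3). Lemma \ref{smoothLem} (a) gives (RH1). It also shows that $g_r\to\id$ at $0$ and $\infty$. So (RH2) holds, and $\Psi_r$ tends to $U(\infty)$ at infinity.

\emph{Uniqueness.} Let $\Psi$ be any solution. By (RH1), $U=\Psi_rg_r^{-1}$ is independent of $r$. By (RH3), the elements $Y_a=Ux_a$ satisfy
\[
\|Y_a\|_\sigma\le\|g_r^{-1}x_a\|_{\sigma+1}\le e^{\sigma+2},
\]
and $Uf=f(Y)$ for $f\in A_{\sigma+2}$. Since $\Psi_r$ is holomorphic and $\dbar g_r^{-1}=g_r^{-1}D$, we get $\dbar Y_a=(Dx_a)(Y)$. By Lemma \ref{cauchyLem} and (RH2), $Y$ solves \eqref{funEq}. This determines $Y$, and hence $\Psi$.

\emph{Invertibility.} By \eqref{close}, the solution we have constructed at a higher order is also a solution of order $\sigma$. Uniqueness then shows that, for any $N$, the maps $\Psi_r(\z)$ are as close as we like to the identity in $A_N$ once $R$ is large. So Lemma \ref{invLem} applies.

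\emph{Parameters.} Replace $\Omega$ by $s\Omega$, with $s\in\C$ and $|s|<2$. After increasing $R_0$, all our estimates hold uniformly in $s$ and $v$. The Banach spaces $A_\sigma$ do not depend on $v$, and by dominated convergence the product is jointly continuous in $v$ and the two factors. Hence $g_rx_\beta$, $Dx_a$ and the iterates of \eqref{funEq} are continuous in $v$ and holomorphic in $s$. The iterates converge uniformly, so the same is true of $\Psi_r(\z)x_\beta$. Its Taylor series in $s$ is the expansion in powers of the refined indices. It converges absolutely in $A_\sigma$ at $s=1$.
\end{proof}

\begin{remark}
The equation of \cite{gmn} and the tree expansion of \cite{bs} are written in terms of logarithms of commuting functions. The linear equation of \cite{ab,amp} allows noncommuting variables, but it contains the denominators $v^k-v^{-k}$ of \eqref{H}. Equation \eqref{funEq} involves neither logarithms nor denominators, and this is why $R_0$ is uniform in $v$.
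\end{remark}

\section{Solutions at arbitrary radius}\label{allSec}

In this section we prove Theorem \ref{allThm}. We assume that $\lambda_0<\infty$ and that $v$ is generic. Writing the solution as a conjugation is an idea taken from \cite{bbs} and \cite{ab}, where it appears in the uncoupled and the formal setting respectively.

\subsection{The adjoint form}
Let $\lambda>\lambda_0$. By \eqref{generic} we have $|v^k-v^{-k}|^{-1}\le Ce^{k\lambda\mu/2}$. Summing a geometric series in $k$ and using \eqref{growth}, we find
\begin{equation}\label{innerSum}
\sum_{\gamma,k}|\Omega|(\gamma)\,|v^k-v^{-k}|^{-1}e^{-k\lambda|Z(\gamma)|}<\infty .
\end{equation}
We now allow any $\eps\in(0,\pi/8]$, and any complex $R$ in the domain
\[
O_\eps=\{R\in\C^*:|\arg R|<\eps,\ 2|R|\cos3\eps>\lambda_0\}.
\]
Each real $R>\lambda_0/2$ lies in $O_\eps$ for small $\eps$. Put $\lambda=2|R|\cos3\eps$ and $T=|\z|+|\z|^{-1}$. If $\gamma$ is active and its ray makes an angle at most $2\eps$ with $\z$, then
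\[
|\chi_{k\gamma}(\z)|\le e^{-k\lambda|Z(\gamma)|T/2}\le e^{-k\lambda|Z(\gamma)|}e^{-\lambda\mu(T/2-1)}.
\]
Therefore
\begin{equation}\label{innerBound}
\sum_{|\arg(\ell/\z)|\le2\eps}\|H_\ell(\z)\|_0\le C(R)\varpi(\z),
\end{equation}
where $C(R)$ is locally bounded on $O_\eps$ and tends to $0$ as $R\to+\infty$.

In a Banach algebra, an ordered product $\prod\exp H_i$ converges as soon as $\sum\|H_i\|<\infty$. It and its inverse then lie within $\exp(\sum\|H_i\|)-1$ of $1$. So we can define
\[
G_{r,r'}(\z)=\prod^{\to}_{\ell\subset(r,r']}\exp H_\ell(\z)\in A_0^\times,\qquad G_{r',r}=G_{r,r'}^{-1},
\]
on $\Sigma_r\cap\Sigma_{r'}$. Wherever $S_{r,r'}$ was defined before, it equals $\Ad G_{r,r'}$.

Similarly, define $h_r(\z)\in A_0^\times$ by \eqref{g}, with $H_\ell$ in place of $\delta_\ell$. As in Lemma \ref{smoothLem}, we have $h_{r'}=h_rG_{r,r'}$, and
\[
\omega_R=-(\dbar h_r)h_r^{-1}
\]
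is independent of $r$. By \eqref{innerBound}, $\omega_R$ lies in $C_\varpi(A_0)$, is locally bounded there, and tends to $0$ as $R\to+\infty$. It is pointwise holomorphic in $R$, so the Cauchy estimates show that $R\mapsto\omega_R$ is holomorphic in norm.

Left multiplication by $x_\gamma$ is unitary on $\ell^2(\Gamma)$. These operators generate a von Neumann algebra $M\supset A_0$, on which the coefficient of $x_0$ is a faithful normal trace. The closed, densely defined operators affiliated with $M$ form a $*$-algebra $\widetilde M$. A square matrix over $M$ is invertible over $\widetilde M$ if and only if it is injective, if and only if it has dense range (see \cite{luck} chapter 8).

\begin{definition}\label{adjoint}
A \emph{bounded section} is a family of bounded holomorphic maps $\phi_r\colon\Sigma_r\to M$ with $\phi_{r'}=\phi_rG_{r,r'}$, for some $\eps$ with $R\in O_\eps$. We identify sections which agree after decreasing $\eps$. A \emph{solution in adjoint form} is a family
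\[
\psi_r(\z)=\phi(0)^{-1}\phi_r(\z)\in\widetilde M,
\]
where $\phi$ is a bounded section whose limit $\phi(0)$ is invertible in $\widetilde M$.
\end{definition}

To see that the limit exists, write $\phi_r=uh_r$. Bounded sections correspond in this way to bounded solutions of $\dbar u=u\omega_R$ on $\C^*$. By Lemma \ref{cauchyLem}, these are the solutions in $C(\PP^1,M)$ of
\begin{equation}\label{linEq}
u=c+K_Ru,\qquad K_Ru=\cP(u\omega_R),\qquad c\in M.
\end{equation}
Thus $\phi_r$ has limits at $0$ and $\infty$ which are independent of $r$, and $\phi(0)=c$. So a solution in adjoint form satisfies the usual conditions after clearing one denominator, which does not depend on $\z$.

\subsection{Holomorphic matrices over $M$}
Since $M$ is infinite-dimensional, $K_R$ need not be compact. The following lemma takes the place of the analytic Fredholm theorem. Its use of subharmonicity goes back to Brown \cite{brown}.

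\begin{lem}\label{countLem}
Let $O\subset\C$ be a domain, and let $F$ be a holomorphic function on $O$ with values in square matrices over $M$. Suppose $F$ is invertible at one point. Then $F(R)$ is injective for all but countably many $R$.
\end{lem}

\begin{proof}
Let $\Tr$ be the trace on matrices over $M$. Let $L(F)=\Tr\log|F|\in[-\infty,\infty)$ be the logarithm of the Fuglede-Kadison determinant. It satisfies $L(F_1F_2)=L(F_1)+L(F_2)$, see \cite{fk,hs}. For $\kappa>0$, differentiation gives
\[
\partial_R\partial_{\bar R}\Tr\log(F^*F+\kappa)=\kappa\Tr\big((F^*F+\kappa)^{-1}F'^*(FF^*+\kappa)^{-1}F'\big)\ge0,
\]
where $F'=dF/dR$. Letting $\kappa$ decrease to $0$, we see that $L$ of any holomorphic family is subharmonic or identically $-\infty$. For our $F$ it is subharmonic.

Suppose the projection $e$ onto $\ker F(R_*)$ is nonzero. The function
\[
B(R)=(R-R_*)^{-1}F(R)e+F(R)(1-e)
\]
is holomorphic on $O$, and $F(R)=B(R)\big((R-R_*)e+1-e\big)$. Hence
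\[
L(F(R))=L(B(R))+\Tr(e)\log|R-R_*|,
\]
with $L(B)$ subharmonic and $\Tr(e)>0$. So the Riesz measure of $L(F)$ has an atom at $R_*$. A locally finite measure has only countably many atoms.
\end{proof}

\begin{proposition}\label{sectionProp}
For all but countably many $R\in O_\eps$, equation \eqref{linEq} has a solution with $c$ invertible in $\widetilde M$.
\end{proposition}

\begin{proof}
Fix $R_1\in O_\eps$ with $\|K_{R_1}\|\le1/4$. By exhaustion it is enough to work on a domain $O\ni R_1$ with compact closure in $O_\eps$.

By Lemma \ref{cauchyLem}, the functions $K_Ru$ with $R\in O$ and $\|u\|\le1$ are equicontinuous on $\PP^1$. Choose a fine partition of unity $\rho_1,\dots,\rho_p$ and points $\z_i$ in the support of $\rho_i$. Give $M^p$ the maximum norm, and set
\[
\iota(y)=\sum_iy_i\rho_i,\qquad \ev(u)=(u(\z_1),\dots,u(\z_p)).
\]
These maps have norm at most $1$. If the partition is fine enough, then
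\[
Q_R=K_R-\iota\ev K_R
\]
has norm at most $1/2$ for all $R\in O$. Put $W_R=(1-Q_R)^{-1}$. For $c\in M$ and $y\in M^p$, the function $u=W_R(c+\iota y)$ satisfies
\[
u=c+K_Ru+\iota(y-\ev K_Ru).
\]
So $u$ solves \eqref{linEq} provided that
\[
y-\ev K_RW_R\,\iota y=\ev K_RW_R\,c .
\]
All these maps commute with left multiplication by $M$. Regarding $y$ as a row vector, we can therefore write the condition as
\begin{equation}\label{finite}
yF(R)=c\,f(R),
\end{equation}
where the $p\times p$ matrix $F$ and the row vector $f$ have holomorphic entries in $M$.

At $R_1$ we have $\|\ev K_{R_1}W_{R_1}\iota\|\le1/2$, so $F(R_1)$ is invertible. By Lemma \ref{countLem}, $F(R)$ is invertible over $\widetilde M$ for all but countably many $R$. For such $R$, write $f(R)F(R)^{-1}=(z_1,\dots,z_p)$ and take
\[
c=\Big(1+\sum_iz_iz_i^*\Big)^{-1/2},\qquad y_i=cz_i .
\]
Then $c$ lies in $M$ and is invertible in $\widetilde M$. Moreover $y_iy_i^*\le1$, so $y_i\in M$. These elements solve \eqref{finite}.
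\end{proof}

\begin{proof}[Proof of Theorem \ref{allThm}]
The proof of Proposition \ref{sectionProp}, with left and right exchanged, applies to the equation $\dbar u^\vee=-\omega_Ru^\vee$. Let $E$ consist of the real points in the exceptional sets of the two equations, for a sequence $\eps\to0$. It is countable.

Let $R>\lambda_0/2$ lie outside $E$. We obtain solutions $u$ and $u^\vee$ whose values $c$ and $c^\vee$ at $0$ are invertible in $\widetilde M$. Put $\phi_r=uh_r$ and $\phi^\vee_r=h_r^{-1}u^\vee$. Then $\psi_r=c^{-1}\phi_r$ is a solution in adjoint form.

For any bounded section $\phi'$, the product $\phi'_r\phi^\vee_r$ is independent of $r$. It is bounded and holomorphic on $\C^*$, so
\begin{equation}\label{pairing}
\phi'_r(\z)\phi^\vee_r(\z)=\phi'(0)c^\vee .
\end{equation}
Take first $\phi'=\phi$. Then $\phi_r(\z)$ has dense range, and so it is invertible in $\widetilde M$. It follows that $\phi_r^\vee(\z)$ is invertible too, and that
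\[
\psi_r(\z)=c^\vee\phi_r^\vee(\z)^{-1}.
\]
For general $\phi'$, equation \eqref{pairing} now reads $\phi'_r=\phi'(0)\psi_r$. This proves uniqueness. Clearly $\Ad\psi_{r'}=\Ad\psi_r\circ\Ad G_{r,r'}$.

Finally take $\eps=\pi/8$ and $R$ large. Neumann series solve both equations in $C(\PP^1,A_0)$, with $c=c^\vee=1$. So we may remove all large $R$ from $E$. For these radii $\psi_r^{\pm1}$ is close to $1$ in $A_0$. Hence $\Ad\psi_r$ is a solution of order $0$, and it agrees with the solution of Theorem \ref{largeThm}.
\end{proof}

\section{The conformal problem}\label{confSec}

Here we take $\chi_\gamma(t)=e^{-Z(\gamma)/t}$ and $\eps=\pi/8$, and otherwise keep the notation of section \ref{allSec}. We need the following case of Bungart's Oka principle (\cite{bu}; see also \cite{gl} chapter 5). If $A$ is a unital Banach algebra, then every holomorphic $A^\times$-valued cocycle $(f_{ij})$ on an open cover of $\C$ has the form $f_{ij}=f_i^{-1}f_j$, with $f_i$ holomorphic and $A^\times$-valued.

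\begin{proof}[Proof of Theorem \ref{confThm}]
Since $\lambda_0=0$, the bound \eqref{innerSum} holds for every $\lambda>0$. If the ray of $\gamma$ makes an angle at most $\varphi<\pi/2$ with $t$, then
\[
|\chi_{k\gamma}(t)|\le\exp\big(-k|Z(\gamma)|\cos\varphi/|t|\big).
\]
So the sum of the $\|H_\ell(t)\|_0$ over such rays converges locally uniformly, and it is $O(e^{-\kappa/|t|})$ as $t\to0$, for some $\kappa>0$. It follows that $G_{r,r'}$ is holomorphic on $\HH_r\cap\HH_{r'}$ and tends to $1$ at $0$ in closed subsectors. It also follows that $h_r$ and $\omega$ are defined, that $h_r\to1$ at $0$, and that $\omega/\bar t$ extends continuously to $\C$.

Consider the equation
\begin{equation}\label{confEq}
\partial u/\partial\bar t=u\,\omega/\bar t .
\end{equation}
The Cauchy transform on a small disc has small norm on bounded functions. So near each point of $\C$ a Neumann series gives a solution $u_i$ which is close to $1$ in $A_0$, and hence invertible. The functions $u_iu_j^{-1}$ form a holomorphic cocycle. Write it as $f_i^{-1}f_j$. The $f_iu_i$ then glue to a continuous solution $u\colon\C\to A_0^\times$ of \eqref{confEq}. Multiplying on the left by a constant, we may assume $u(0)=1$.

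The functions $\psi_r=uh_r$ are holomorphic on $\Sigma_r$, have the required jumps there, and tend to $1$ at $0$. For $t\in\HH_r$, choose $r'$ with $t\in\Sigma_{r'}$ and set
\[
\psi_r(t)=\psi_{r'}(t)G_{r',r}(t).
\]
By concatenation of ordered products this is independent of $r'$, and the jump relations hold on all of $\HH_r\cap\HH_{r'}$. The limit at $0$ follows from that of $G_{r',r}$.

If $\psi'$ is another solution, the products $\psi'_r\psi_r^{-1}$ glue to a holomorphic function on $\C^*$ which tends to $1$ at $0$. This function is therefore entire.
\end{proof}

\section{Application to field theory}\label{fieldSec}

We return to \eqref{chi}, with $\lambda_0<\infty$ and any $v$ on the unit circle.

\subsection{Reality}
The rule $x_\gamma^*=x_{-\gamma}$ defines an isometric antilinear anti-automorphism of each $A_\sigma$. A refined BPS structure is \emph{palindromic} if $\Omega_n(\gamma)=\Omega_{-n}(\gamma)$, as is the case for spin characters.

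\begin{corollary}\label{realCor}
Suppose $\Omega$ is palindromic, and fix $\sigma$. For large $R$, independently of $v$, there is an invertible homomorphism $\Lambda$, independent of $\z$, such that the elements
\[
X_{\gamma,r}(\z)=\chi_\gamma(\z)\,\Lambda\Psi_r(\z)x_\gamma\in A_\sigma
\]
satisfy $X_{\gamma,-r}(-1/\bar\z)^*=X_{-\gamma,r}(\z)$. They obey the relations of the quantum torus, they have the prescribed jumps, and $X_{\gamma,r}/\chi_\gamma$ has limits at $0$ and $\infty$.
\end{corollary}

\begin{proof}
Only the reality condition needs proof. We take $R$ so large that $\Psi$ is close to the identity in $A_N$, with $N$ large enough for the finitely many compositions below. For a linear map $\Theta$ put $\overline\Theta(f)=\Theta(f^*)^*$.

The numbers $\Omega^{(k)}(\gamma)$ are real, so \eqref{delta} gives $\overline{\delta_\ell(\z)}=\delta_{-\ell}(-1/\bar\z)$. Hence $\overline{\Psi_{-r}(-1/\bar\z)}$ satisfies (RH1). Its limit at $0$ is $\overline\Theta$, where $\Theta=\Psi(\infty)$. By Lemma \ref{invLem} and uniqueness,
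\[
\overline{\Psi_{-r}(-1/\bar\z)}=\overline\Theta\,\Psi_r(\z).
\]
Letting $\z\to\infty$ gives $\overline\Theta=\Theta^{-1}$. So it is enough to find $\Lambda$ with $\overline\Lambda=\Lambda\Theta$.

We use Moser's path method. Let $\Theta_s$ correspond to $s\Omega$, for $0\le s\le1$, and put $B_s=\dot\Theta_s\Theta_s^{-1}$. This is a derivation, and it is small by the Cauchy estimates in $s$. Define $\Lambda_s$ by $\dot\Lambda_s=-\frac12\Lambda_sB_s$ and $\Lambda_0=\id$, that is,
\[
\Lambda_s=\sum_{j\ge0}(-\tfrac12)^j\int_{0\le s_1\le\dots\le s_j\le s}B_{s_1}\cdots B_{s_j}\,ds_1\cdots ds_j .
\]
The simplex has volume at most $1/j!$. So, as in Lemma \ref{prodLem}, the series converges to a homomorphism close to the identity. It is invertible by Lemma \ref{invLem}.

Differentiating $\overline\Theta_s\Theta_s=\id$ gives $\overline B_s=-\Theta_s^{-1}\dot\Theta_s$. Therefore both $\overline\Lambda_s$ and $\Lambda_s\Theta_s$ solve
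\[
\dot\Xi_s=-\tfrac12\,\Xi_s\overline B_s,\qquad\Xi_0=\id.
\]
Iterating the integral form of this equation $j$ times, and using \eqref{loss} as before, bounds their difference by a multiple of $2^{-j}$. So they coincide, and we take $\Lambda=\Lambda_1$.
\end{proof}

\subsection{Wall-crossing}
We use the refined analogue of the doubles of positive families of \cite{bs}. Let $O$ be a relatively compact open subset of the space of central charges which map every $e_i$ to the open upper half-plane. Suppose that for $Z\in O$ we have refined BPS structures such that:
\begin{enumerate}
\item[$\bullet$] each active class is, up to sign, a nonnegative combination of the $e_i$;
\item[$\bullet$] for some $\lambda$, the sum \eqref{growth} is bounded on $O$;
\item[$\bullet$] the wall-crossing formula holds, that is, the formal clockwise products $S_\pm$ of the $S(\ell)$ over the upper and lower half-planes do not depend on $Z$.
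\end{enumerate}
The rays $r_\pm=\pm\R_{>0}$ are then never active.

\begin{corollary}\label{wallCor}
Fix $\sigma$. For large $R$ and $\z\in r_\pm$, each $\Psi_{r_\pm}(\z)x_\beta\in A_\sigma$ is a real-analytic function of $Z$ on all of $O$.
\end{corollary}

\begin{proof}
Our estimates are uniform on $O$. Choose $\alpha>0$ such that all active rays make an angle at least $3\alpha$ with the real axis, and put $V=\{|\arg(\z/i)|<\alpha\}$.

Set $\Psi_\pm=\Psi_rS_{r,r_\pm}$, where $r$ is the ray through $\z$. By (RH1) and Lemma \ref{smallLem}, with $\varphi=\pi/2-\alpha$, this continues $\Psi_{r_\pm}$ holomorphically to the sector $|\arg(\pm\z)|<\pi/2+\alpha$. The continuation stays close to the identity, and
\[
\Psi_\pm=\Psi_\mp S_\pm(\z)\quad\text{on }\pm V.
\]
Here $S_\pm(\z)x_\beta$ is obtained from $S_\pm x_\beta$ by multiplying the coefficient of $x_{\beta+\gamma}$ by $\chi_\gamma(\z)$.

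Fix $Z_0\in O$. By the wall-crossing formula, for $Z$ near $Z_0$ we may write $S_\pm(\z)$ as an ordered product using the rays and indices of $Z_0$. Then $Z$ enters only through the $\chi_\gamma$. Choose a smooth function of $\arg\z$ which equals $1$ on $\pm V$ and vanishes for $|\arg(\pm\z/i)|\ge2\alpha$. Multiply every derivation in the product by this function, and call the result $g_\pm$. Then $g_\pm=g_\mp S_\pm(\z)$ on $\pm V$.

As in the proof of uniqueness in Theorem \ref{largeThm}, the elements $Y_a=\Psi_\pm g_\pm^{-1}x_a$ solve \eqref{funEq}, now with $D=-(\dbar g_\pm)g_\pm^{-1}$. This $D$ is holomorphic in $(Z,\bar Z)$, regarded as independent variables near $(Z_0,\bar Z_0)$. By the support property, the proof of Lemma \ref{smallLem} still applies there, with $\kappa/2$ in place of $\kappa$. So the iterates of \eqref{funEq} are holomorphic in these variables and converge uniformly. Thus $Y$ is real-analytic in $Z$. On the real axis $g_\pm=\id$, and the claim follows.
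\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} S. Alexandrov and K. Bendriss, \emph{Quantum TBA for refined BPS indices}, arXiv:2507.16908.

\bibitem{amp} S. Alexandrov, J. Manschot and B. Pioline, \emph{S-duality and refined BPS indices}, Comm. Math. Phys. 380 (2020).

\bibitem{bbs} A. Barbieri, T. Bridgeland and J. Stoppa, \emph{A quantized Riemann-Hilbert problem in Donaldson-Thomas theory}, Int. Math. Res. Not. (2022). We follow the corrected version, arXiv:1905.00748.

\bibitem{bs} A. Barbieri and J. Stoppa, \emph{Frobenius type and CV-structures for Donaldson-Thomas theory and a convergence property}, arXiv:1512.01176.

\bibitem{br} T. Bridgeland, \emph{Riemann-Hilbert problems from Donaldson-Thomas theory}, Invent. Math. 216 (2019).

\bibitem{brown} L. G. Brown, \emph{Lidskii's theorem in the type II case}, in Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, 1986.

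\bibitem{bu} L. Bungart, \emph{On analytic fiber bundles I. Holomorphic fiber bundles with infinite dimensional fibers}, Topology 7 (1968).

\bibitem{cnv} S. Cecotti, A. Neitzke and C. Vafa, \emph{Twistorial topological strings and a $tt^*$ geometry for $\mathcal N=2$ theories in 4d}, arXiv:1412.4793.

\bibitem{chuang} W.-Y. Chuang, \emph{Quantum Riemann-Hilbert problems for the resolved conifold}, arXiv:2203.00294.

\bibitem{fs} S. A. Filippini and J. Stoppa, \emph{TBA type equations and tropical curves}, arXiv:1306.3852.

\bibitem{fk} B. Fuglede and R. V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. 55 (1952).

\bibitem{gmn} D. Gaiotto, G. W. Moore and A. Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. 299 (2010).

\bibitem{gl} I. Gohberg and J. Leiterer, \emph{Holomorphic operator functions of one variable and applications}, Birkh\"auser, 2009.

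\bibitem{hs} U. Haagerup and H. Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. 100 (2007).

\bibitem{ks} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{mm} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006).

\bibitem{ov} L. V. Ovsyannikov, \emph{A singular operator in a scale of Banach spaces}, Soviet Math. Dokl. 6 (1965).

\end{thebibliography}

\end{document}
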